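\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\title[Pre-Hamiltonian operators]{Pre-Hamiltonian operators, graded Lie algebras, and factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37K30; secondary: 17B80, 17B70, 16S32}
\keywords{Pre-Hamiltonian operator, evolutionary vector field, graded Lie algebra, filiform algebra, Drinfeld--Sokolov reduction, factorization}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
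\newcommand{\cB}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{abstract}
We study pre-Hamiltonian operators, i.e., differential operators whose images are closed under the commutator of evolutionary vector fields. We call an operator with polynomial coefficients non-degenerate if its value at $u=0$ has a non-zero determinant. We prove that non-degenerate homogeneous pre-Hamiltonian operators, in any number of fields of positive weights, are classified by finite-dimensional graded Lie algebras with a derivation. Ideals of the algebra give factorizations of the operator. For one field, the case considered by Zhiber and Sokolov, we obtain the complete list in all orders: apart from $D^N$ and $D^3+2uD+u_x$, it consists of four series of products of first-order operators. We also find all ways of adding terms of lower weight to these scalar operators.
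\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is differential operators $L$ whose coefficients depend on fields $u=(u^1,\ldots,u^r)$ and their derivatives, and which have the following property: the commutator of two flows of the form $u_t=L(a)$ is again of this form. They are known as \emph{pre-Hamiltonian}. Hamiltonian operators have this property, but a pre-Hamiltonian operator need not be skew-adjoint. We work with polynomial coefficients, and call $L$ \emph{non-degenerate} if the constant coefficient operator $L_0=L|_{u=0}$ has a non-zero determinant. We obtain the following results.

The solution space of $L_0$ is a finite-dimensional Lie algebra, and $D=d/dx$ acts on it as a derivation. We show that if $L$ is homogeneous and the fields have positive weights, then \emph{the whole operator is recovered from this Lie algebra}, up to invertible substitutions and a trivial direct summand. We also determine which algebras occur (Theorem~\ref{thm.main}). A chain of invariant ideals gives a factorization of $L$, and for a solvable algebra the factors can be taken of order one (Theorem~\ref{thm.factor}).

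For one field, we turn this into an explicit list (Theorem~\ref{thm.scalar}). Up to rescaling $u$, the monic homogeneous pre-Hamiltonian operators of order $N$ are $D^N$, the operator $D^3+2uD+u_x$, and
\begin{align}
 &D(D+u)^{N-1}, && N\geq 2, \label{eq.a}\\
 &D(D+u)^2(D+2u)(D+3u)\cdots(D+(N-2)u), && N\geq 4, \label{eq.b}\\
 &D(D+u)^{N-2}(D+2u), && N\geq 6\ \text{even}, \label{eq.c}\\
 &D(D+u)^2(D+2u)\cdots(D+(N-4)u)(D+(N-3)u)^2, && N\geq 6\ \text{even}. \label{eq.d}
\end{align}

In the last section we drop homogeneity. We list all monic scalar pre-Hamiltonian operators of order $N$ in which each term depending on $u$ contains fewer than $N$ differentiations (Theorem~\ref{thm.lower}). Degenerate operators, such as $2uD+u_x$, and fields of non-positive weight are not covered by our results.

Pre-Hamiltonian operators came to attention in the theory of hyperbolic equations of Liouville type, where they describe the action of symmetries on integrals; see Zhiber and Sokolov~\cite{zs} and Startsev~\cite{st}. Zhiber and Sokolov computed homogeneous scalar examples of low orders. Sanders and Wang~\cite{sw} extended their results by constructing an infinite family, and emphasized that its members factor into first-order operators with integer coefficients. Kiselev and van de Leur~\cite{kl} developed the geometry of such operators for several fields. Pre-Hamiltonian operators also occur in the theory of rational recursion and Hamiltonian operators; see Carpentier~\cite{ca} and, for the difference case, Carpentier, Mikhailov and Wang~\cite{cmw}. As far as we know, the problem of finding all homogeneous scalar operators has remained open. We claim no priority for individual operators in \eqref{eq.a}--\eqref{eq.d}. What is new is that the list is complete, together with the theorems for several fields and for lower-order terms.

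Several of our tools are borrowed from the Hamiltonian theory. Attaching a finite-dimensional Lie algebra to the vacuum $u=0$ is the idea used by Bowcock and Watts~\cite{bw} for $W$-algebras; see~\cite{dskw} for the classification problem in the Hamiltonian setting. The passage from a Lie algebra to an operator, by gauge transformations preserving the form of a connection, comes from Drinfeld--Sokolov reduction~\cite{ds,bfofw}; compare also the cyclic bases of Sakovich~\cite{sa}. Our uniqueness argument shows that this construction gives everything, with no assumption of skew-symmetry. The nilpotent algebras behind the four series are the naturally graded filiform algebras of Vergne~\cite{ve}.

\section{Properties of pre-Hamiltonian operators}

We work over $\C$. Let $\cA$ be the algebra of polynomials in the variables $u^i_k=D^ku^i$, where $1\leq i\leq r$ and $k\geq 0$. We freely adjoin to $\cA$ auxiliary columns $a,b,c$ of $r$ differential indeterminates. For a column $f$, let
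\[
 \ev_f=\sum_{i,k}D^k(f^i)\,\frac{\p}{\p u^i_k}
\]
be the evolutionary derivation. It commutes with $D$ and annihilates the auxiliary indeterminates. The Fr\'echet derivative $\Phi'$ of a column $\Phi$ is defined by $\Phi'f=\ev_f\Phi$.

Let $L$ be an $r\times r$ matrix differential operator with coefficients in $\cA$. We write $X_f=\ev_{Lf}$.

\begin{de}
The operator $L$ is \emph{pre-Hamiltonian} if there is a bidifferential operator $\omega$ with coefficients in $\cA$ such that
\begin{equation}\label{eq.pre}
 X_a(Lb)-X_b(La)=L\,\omega(a,b)\,.
\end{equation}
\end{de}

For columns $f,g$ that may depend on $u$, identity~\eqref{eq.pre} gives
\begin{equation}\label{eq.comm}
 [X_f,X_g]=X_{\{f,g\}}\,,\qquad \{f,g\}=X_fg-X_gf+\omega(f,g)\,.
\end{equation}

For any operator, the subscript $0$ will mean that $u$ and all its derivatives are set to zero. Thus $L_0$ is a matrix over $\C[D]$.

\begin{de}
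The operator $L$ is \emph{non-degenerate} if $\det L_0\neq 0$. Its \emph{order} is then the degree of the polynomial $\det L_0$.
\end{de}

For a monic scalar operator this is the usual order.

\begin{example}\label{ex.first}
Constant coefficient operators are pre-Hamiltonian with $\omega=0$. The operators $D(D+u)$ and $D^3+2uD+u_x$ are pre-Hamiltonian with $\omega(a,b)=a_xb-ab_x$.
\end{example}

\begin{lemma}\label{lem.cancel}
Let $L$ be non-degenerate and let $F$ be a column of differential polynomials without constant terms. If $LF=0$, then $F=0$.
\end{lemma}
\begin{proof}
The part of $F$ of lowest degree in $u$ is annihilated by $L_0$. Hence its entries are annihilated by $\det L_0$. A non-zero polynomial in $D$ cannot annihilate a non-constant differential polynomial, as one sees from the highest derivative.
\end{proof}

In particular, for non-degenerate $L$ the operator $\omega$ is unique and skew-symmetric. Put
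\[
 \g(L)=\{a\in\C[[x]]^r \mid L_0a=0\}\,.
\]
The dimension of this space is the order of $L$. We denote the restriction of $d/dx$ to it by $\p$.

\begin{lemma}\label{lem.lie}
If $L$ is non-degenerate and pre-Hamiltonian, then $\g(L)$ is a Lie algebra with the bracket $\omega_0$, and $\p$ is a derivation of it.
\end{lemma}
\begin{proof}
By the Jacobi identity for $X_a,X_b,X_c$, formula~\eqref{eq.comm} and Lemma~\ref{lem.cancel},
\begin{equation}\label{eq.jacobi}
 \sum_{\text{cyclic}}\bigl(X_a\,\omega(b,c)+\omega(a,\omega(b,c))\bigr)=0\,.
\end{equation}
Substitute $u=0$ and $a,b,c\in\g(L)$. Every expression of the form $X_aF$ then vanishes, because $La$ becomes $L_0a=0$. So \eqref{eq.pre} gives $\omega_0(a,b)\in\g(L)$, and \eqref{eq.jacobi} becomes the Jacobi identity. Since $\omega_0$ has constant coefficients, $\p$ is a derivation.
\end{proof}

Now give $D$ weight $1$ and each $u^i$ a real weight $w_i$. \emph{The weights $w_i$ are always assumed positive.} We call $L$ \emph{homogeneous} if the components $a^j$ of its argument are given real weights $v_j$ such that $(La)^i$ has weight $w_i$. By uniqueness, $\omega^j(a,b)$ then has weight $v_j$. Positivity implies that an expression of a given weight has bounded degree in $u$.

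We use two kinds of transformations of homogeneous operators:
\begin{itemize}
 \item replacing $L$ by $LG$, where $G$ is a homogeneous matrix differential operator and $G_0$ is invertible over $\C[D]$;
 \item passing to new homogeneous variables $\tilde u=\Phi(u)$, where $\Phi'_0$ is invertible over $\C[D]$, and replacing $L$ by $\Phi'L$ written in terms of $\tilde u$.
\end{itemize}
Both $G$ and $\Phi$ are invertible. Indeed, their inverses exist as formal series in $u$; these are homogeneous, hence polynomial. Operators related by such transformations are called \emph{equivalent}. In the scalar case, an equivalence only rescales $u$ and $L$.

For homogeneous $L$, the entries of $L_0$ are monomials in $D$. A non-zero entry of the least degree divides all the others, and can be used to clear its row and column by homogeneous operations. Therefore every non-degenerate homogeneous operator is equivalent to one with
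\begin{equation}\label{eq.diag}
 L_0=\diag(D^{N_1},\ldots,D^{N_r})\,,\qquad v_j=w_j-N_j\,.
\end{equation}
We say that $L$ is \emph{reduced} if $L_0$ annihilates constant columns, i.e., if all $N_j\geq 1$.

It follows that $\g(L)$ consists of polynomials. Let $e_j$ be the standard columns and put $\deg(x^ke_j)=-v_j-k$. Since $L_0$ and $\omega_0$ are homogeneous, this makes $\g(L)$ a graded Lie algebra, on which $\p$ has degree $1$. In the form~\eqref{eq.diag}, the space $\g(L)/\p\g(L)$ has the basis $x^{N_j-1}e_j$, $N_j\geq1$, whose degrees are $1-w_j<1$.

\begin{de}
An \emph{admissible pair} $(\g,\p)$ is a finite-dimensional $\mathbb{R}$-graded Lie algebra with a derivation $\p$ of degree $1$, such that $\g/\p\g$ is concentrated in degrees less than $1$.
\end{de}

\begin{lemma}\label{lem.equiv}
Equivalence preserves the class of non-degenerate homogeneous pre-Hamiltonian operators. A change of variables does not change the pair $(\g(L),\p)$, and $G_0\colon\g(LG)\to\g(L)$ is an isomorphism of pairs.
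\end{lemma}
\begin{proof}
A change of variables leaves the derivations $X_a$ the same, hence also $\omega$, and it does not affect $\Ker L_0$. By~\eqref{eq.comm}, the operator $LG$ satisfies~\eqref{eq.pre} with $\tilde\omega(a,b)=G^{-1}\{Ga,Gb\}$. At $u=0$ and for $a,b\in\g(LG)$, this reads $G_0\tilde\omega_0(a,b)=\omega_0(G_0a,G_0b)$.
\end{proof}

\section{Digression: symbols and a divisibility lemma}

Here we use the symbolic calculus of Gelfand and Dikii~\cite{gd} to compare two operators with the same constant part. Homogeneity is not needed. Suppose
\[
 L_0=\diag\bigl(P_1(D),\ldots,P_r(D)\bigr)\,,\qquad P_k\neq 0\,.
\]

A constant coefficient differential expression that is multilinear in columns $f_0,\ldots,f_d$ is described by its \emph{symbol}. This is a family of polynomials in $\xi_0,\ldots,\xi_d$, indexed by $(k_0,\ldots,k_d)$: the monomial $\prod_sD^{m_s}f_s^{k_s}$ contributes $\prod_s\xi_s^{m_s}$ to the member with these indices. Permutations of the slots $0,\ldots,d$ act on the variables and on the indices simultaneously. An expression of degree $d$ in $u$ and linear in $b$ has a unique symbol symmetric in the slots $1,\ldots,d$, with $b$ placed in the slot $0$.

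Applying $D$ multiplies a symbol by $\sigma=\xi_0+\ldots+\xi_d$. Replacing $f_s$ by $L_0f_s$ multiplies it by $p_s:=P_{k_s}(\xi_s)$. Divisibility of symbols is understood member by member. Let $\tau$ be the transposition of the slots $0$ and $1$.

\begin{lemma}\label{lem.div}
Let $q$ be a non-zero polynomial in $\sigma$. Let $K$ be a symbol symmetric in the slots $1,\ldots,d$, where $d\geq1$, and suppose that
\begin{equation}\label{eq.cocycle}
 p_1K-p_0\,\tau K=q\,\Omega
\end{equation}
for some symbol $\Omega$. If $d=1$, suppose also that $\Omega$ lies in the ideal $(p_0,p_1)$. Then $K=p_0S+qG$, where $S$ is symmetric in all the slots and $G$ is symmetric in the slots $1,\ldots,d$.
\end{lemma}
\begin{proof}
Let $d\geq 2$. The linear forms $\xi_0,\xi_1,\sigma$ are independent, so $p_1$ is not a zero divisor modulo $(p_0,q)$. Hence \eqref{eq.cocycle} gives $K\equiv p_0S \pmod q$ for some $S$. As $p_0$ is coprime to $q$, the class of $S$ modulo $q$ is determined by $K$, so it is symmetric in the slots $1,\ldots,d$. Substituting into~\eqref{eq.cocycle}, we get $p_0p_1(S-\tau S)\equiv0 \pmod q$. Thus this class is also $\tau$-invariant, and we may replace $S$ by its symmetrization over all the slots. Then $G=(K-p_0S)/q$ is as required.

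Let $d=1$, and write $\Omega=p_1A+p_0C$. By~\eqref{eq.cocycle} we have $\tau\Omega=-\Omega$. Therefore $\Omega=p_1G-p_0\,\tau G$ with $G=\frac12(A-\tau C)$. The symbol $K_1=K-qG$ satisfies $p_1K_1=p_0\,\tau K_1$. Hence $K_1=p_0S$ and $S=\tau S$.
\end{proof}

\begin{lemma}\label{lem.step}
Let $L$ and $\tilde L$ be pre-Hamiltonian operators with the same constant part $L_0$ as above, and with the same bracket on $\Ker L_0$. Suppose they agree in all degrees less than $d$ in $u$, where $d\geq1$. Then the part $K$ of degree $d$ of $\tilde L-L$ has the form
\begin{equation}\label{eq.coboundary}
 K=\Psi'L_0+L_0G\,,
\end{equation}
where $\Psi$ is a column of degree $d+1$ in $u$ and $G$ is an operator of degree $d$ in $u$.
\end{lemma}
\begin{proof}
Subtract the identities~\eqref{eq.pre} for the two operators. Their left-hand sides agree in degrees less than $d-1$. By induction on the degree and Lemma~\ref{lem.cancel} for $L_0$, so do $\omega$ and $\tilde\omega$. In degree $d-1$ we obtain
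\[
 \ev_{L_0a}(Kb)-\ev_{L_0b}(Ka)=L_0\,\theta(a,b)\,,
\]
where $\theta$ is the part of degree $d-1$ of $\tilde\omega-\omega$. In terms of symbols, the $i$th row of this equation is~\eqref{eq.cocycle} with $q=P_i(\sigma)$ and $\Omega=\theta^i/d$.

If $d=1$, then $\theta=\tilde\omega_0-\omega_0$ vanishes on $\Ker L_0$. The derivatives of orders less than $\deg P_k$ of a solution of $P_k(D)y=0$ can be prescribed arbitrarily at $x=0$. Hence the remainder of $\Omega$ modulo $p_0$ and $p_1$ is zero.

So Lemma~\ref{lem.div} applies for every $d$. We take $\Psi^i$ with the symbol $S/(d+1)$, and the $i$th row of $G$ with the symbol $G$.
\end{proof}

\section{Reconstruction of an operator from its kernel}

We begin with the construction of operators. Let $\g$ be a finite-dimensional Lie algebra with a derivation $\p$, and let $\fs\subset\g$ be a subspace with a basis $B_1,\ldots,B_r$. Write $u=\sum u^iB_i$. For any differential $\cA$-algebra $\cB$, the operator
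\[
 \nabla=D-\p+\ad u
\]
is a derivation of the Lie algebra $\g\otimes\cB$. Suppose we have a linear map $\rho\colon\g\to\C^r$ and a $\g$-valued differential operator $E$ with coefficients in $\cA$, such that for all $\cB$ and all $a\in\cB^r$,
\begin{equation}\label{eq.param}
 \eta=E(a)\ \text{ is the only solution of }\ \nabla\eta\in\fs\otimes\cB,\quad \rho(\eta)=a\,.
\end{equation}
Define an operator $L$ by
\begin{equation}\label{eq.model}
 \nabla E(a)=\sum_i(La)^iB_i\,.
\end{equation}

\begin{lemma}\label{lem.gauge}
The operator $L$ is pre-Hamiltonian and non-degenerate. The map $a\mapsto E_0(a)|_{x=0}$ is an isomorphism $\g(L)\to\g$ of Lie algebras with a derivation.
\end{lemma}
\begin{proof}
We have $X_au=\nabla E(a)$, so $X_a\nabla E(b)=\nabla X_aE(b)+[\nabla E(a),E(b)]$. After alternation in $a$ and $b$,
\[
 \sum_i\bigl(X_a(Lb)-X_b(La)\bigr)^iB_i=\nabla\eta\,,\qquad
 \eta=X_aE(b)-X_bE(a)+[E(a),E(b)]\,.
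\]
By~\eqref{eq.param}, $\eta=E(\omega(a,b))$ with $\omega(a,b)=\rho(\eta)$. This proves~\eqref{eq.pre}.

Now take $\cB=\C[[x]]$ with $u=0$. The operator $E_0$ identifies $\Ker L_0$ with the space of solutions $\eta=e^{x\p}\eta(0)$ of the equation $D\eta=\p\eta$. In particular, $\Ker L_0$ is finite-dimensional, so $\det L_0\neq0$. Under the map $a\mapsto\eta(0)$, the operator $d/dx$ becomes $\p$. On $\Ker L_0$ the formula for $\eta$ reduces to $E_0(\omega_0(a,b))=[E_0(a),E_0(b)]$.
\end{proof}

Let us apply this to an admissible pair $(\g,\p)$. Choose graded complements
\[
 \g=\fs\oplus\p\g=\Ker\p\oplus\mathfrak{c}\,,
\]
and homogeneous bases of $\fs$ and of $\Ker\p\cong\C^r$. Put $w_i=1-\deg B_i>0$. Let $\kappa\colon\g\to\g$ be zero on $\fs$ and inverse to $\p\colon\mathfrak{c}\to\p\g$ on $\p\g$. Then $\rho=1-\kappa\p$ is the projection onto $\Ker\p$. The conditions in~\eqref{eq.param} amount to the equation $\eta=a+\kappa(D+\ad u)\eta$. The map $\kappa$ lowers degrees by $1$, and $\kappa\ad B_i$ lowers them by $w_i$. So the operator $\kappa(D+\ad u)$ is nilpotent, and \eqref{eq.param} holds with
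\begin{equation}\label{eq.E}
 E(a)=\sum_{k\geq0}\bigl(\kappa(D+\ad u)\bigr)^k a\,.
\end{equation}
We denote the resulting operator~\eqref{eq.model} by $L(\g,\p)$.

This operator is homogeneous, with $-v_j$ equal to the degree of the $j$th basis vector of $\Ker\p$, because $\nabla$ raises the sum of the degree and the weight by $1$. It is reduced, since at $u=0$ a constant $a$ gives $E_0(a)=a$ and $\nabla a=0$. The isomorphism of Lemma~\ref{lem.gauge} preserves degrees, since $E_0(x^ke_j)|_{x=0}=k!\,\kappa^ke_j$.

It turns out that there are no other operators.

\begin{theorem}\label{thm.main}
The assignment $L\mapsto(\g(L),\p)$ is a bijection between equivalence classes of reduced non-degenerate homogeneous pre-Hamiltonian operators and isomorphism classes of non-zero admissible pairs. Its inverse is $(\g,\p)\mapsto L(\g,\p)$.

An arbitrary non-degenerate homogeneous pre-Hamiltonian operator is equivalent to the direct sum of a reduced one and an identity matrix (one of the summands may be absent).
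\end{theorem}
\begin{proof}
By Lemmas~\ref{lem.equiv} and~\ref{lem.gauge}, the assignment is well defined and surjective. Let $L$ and $\tilde L$ be reduced, and let $\varphi\colon\g(L)\to\g(\tilde L)$ be an isomorphism of pairs.

First we make the constant parts equal. Consider the exact sequence of graded $\C[D]$-modules
\[
 0\longrightarrow\C[D]^r\xrightarrow{\ \cdot L_0\ }\C[D]^r\longrightarrow M\longrightarrow0\,,
\]
where the elements of $\C[D]^r$ are rows. The pairing $(\mu,a)\mapsto(\mu a)|_{x=0}$ identifies $M$ with the dual of $\g(L)$. Since $L$ is reduced, this is the minimal graded free resolution of $M$. The same holds for $\tilde L$. An isomorphism of graded modules lifts to an isomorphism of their minimal resolutions. Hence the two operators have the same size, and there are invertible homogeneous matrices $F,H$ over $\C[D]$ such that $\tilde L_0H=FL_0$ and $H$ restricts to $\varphi$. Replace $L$ by $FLH^{-1}$, written in the variables $Fu$. Then bring the common constant part to the form~\eqref{eq.diag}. Now the two operators have the same diagonal $L_0$ and the same bracket on $\Ker L_0$.

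Suppose they agree in degrees less than $d$ in $u$, where $d\geq1$. Take $\Psi$ and $G$ from Lemma~\ref{lem.step}. Since $K$ and $L_0$ are homogeneous, we may keep only the components of $\Psi$ and $G$ of the appropriate weights. Replace $L$ by the equivalent operator $(1+\Psi')L(1+G)$, written in the variables $u+\Psi$. The substitution in the coefficients affects only degrees greater than $d$. So, by~\eqref{eq.coboundary}, the new operator agrees with $\tilde L$ in all degrees up to $d$. By Lemma~\ref{lem.equiv}, the bracket on $\Ker L_0$ has not changed. All our operators have the same weights, so their degree in $u$ is bounded. After finitely many steps we arrive at $\tilde L$.

Finally, let $L$ be not necessarily reduced. We may assume $L_0=\diag(\bar L_0,1)$, where $\bar L_0$ is diagonal and reduced. By the argument with resolutions, $L(\g(L),\p)$ is equivalent to an operator $\bar L$ with the constant part $\bar L_0$ and with the bracket of $\g(L)$ on its kernel. The induction on $d$ then applies to $L$ and $\diag(\bar L,1)$.
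\end{proof}

\begin{example}\label{ex.ds}
Let $\g$ be simple. Then $\p=\ad e$ for a nilpotent element $e$ of degree $1$. Every nilpotent $e$ occurs: include it in an $\sltwo$-triple $e,h,f$ and grade $\g$ by $\frac12\ad h$. Formula~\eqref{eq.model} describes the gauge transformations that preserve a slice through $-e$, as in~\cite{ds,bfofw}. We call these $L(\g,\p)$ the \emph{Drinfeld--Sokolov operators}.

For $\g=\sltwo$, take $B_1=f$ and $\eta=\eta_0f+\eta_1h-2ae$. The condition $\nabla\eta\in\cB f$ gives $\eta_1=Da$ and $\eta_0=D\eta_1+2ua$. Thus $La=D\eta_0+2u\eta_1$, i.e., $L=D^3+4uD+2u_x$.
\end{example}

By an \emph{ideal of a pair} we mean a graded ideal of $\g$ invariant under $\p$. The quotient by such an ideal is again admissible.

\begin{theorem}\label{thm.factor}
Let $L$ be a reduced non-degenerate homogeneous pre-Hamiltonian operator, and let $\g(L)=\fa_0\supset\fa_1\supset\ldots\supset\fa_m=0$ be a chain of ideals of its pair. Then $L$ is equivalent to a product $M_1\cdots M_m$ with the following properties:
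\begin{itemize}
 \item $M_k$ is non-degenerate of order $\dim\fa_{k-1}/\fa_k$;
 \item $M_1\cdots M_k$ is pre-Hamiltonian, with the algebra $\g(L)/\fa_k$.
\end{itemize}
If the chain is maximal, then $M_1$ is the direct sum of an identity matrix with either $D$ or a Drinfeld--Sokolov operator. If $\g(L)$ is solvable, the chain can be chosen so that all $M_k$ have order one.
\end{theorem}
\begin{proof}
Write $\g=\g(L)$. Choose a homogeneous basis of $\g/\p\g$ adapted to the images of the $\fa_k$, and lift it. We get $B_1,\ldots,B_r$ and numbers $s_k$ such that $B_i\in\fa_k$ for $i>s_k$, while $B_1,\ldots,B_{s_k}$ form a basis of a complement to the image of $\p$ in $\g/\fa_k$. Let $L_k=L(\g/\fa_k,\p)$ and $E_k$ be constructed with these complements. By Theorem~\ref{thm.main}, $L$ is equivalent to $L_m$.

Let $k\geq2$. The projection $\g/\fa_k\to\g/\fa_{k-1}$ intertwines the operators $\nabla$. By~\eqref{eq.param}, it sends $E_k(a)$ to $E_{k-1}(\Pi a)$ for some differential operator $\Pi$. Hence the first $s_{k-1}$ rows of $L_k$ are $L_{k-1}\Pi$. Therefore
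\[
 \diag(L_k,1)=\diag(L_{k-1},1)\,M_k\,,
\]
where $M_k$ is obtained from $\diag(L_k,1)$ by replacing its first $s_{k-1}$ rows with $(\Pi,0)$. We set $M_1=\diag(L_1,1)$. Orders add under composition, which gives the first assertion.

If the chain is maximal, the pair $\g/\fa_1$ has no proper non-zero ideals. The radical and the derived algebra are invariant under all derivations, including the grading, and so are the simple summands of a semisimple algebra. Thus $\g/\fa_1$ is simple or abelian. In the latter case every homogeneous line in $\Ker\p$ is an ideal, so the dimension is one and $L_1=D$.

If $\g$ is solvable, so is the Lie algebra of operators spanned by $\ad\g$, $\p$ and the grading. By Lie's theorem, it preserves a complete flag in $\g$.
\end{proof}

\section{Scalar operators. Classification theorem}\label{sec.scalar}

From now on $r=1$, and $w>0$ is the weight of $u$. A non-degenerate homogeneous operator is then, up to a constant factor, a monic operator of order $N$ all of whose terms have weight $N$. Let $N=n+1\geq1$. The corresponding pair has a basis
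\begin{equation}\label{eq.cyclic}
 b_i=\p^ib_0\,,\qquad \deg b_i=i+1-w\qquad(0\leq i\leq n)\,,\qquad \p b_n=0\,.
\end{equation}
We call such a pair \emph{cyclic of weight $w$}. Its $\p$-invariant subspaces are the spans of $b_k,\ldots,b_n$. If the algebra is not abelian, comparing degrees shows that $w$ is an integer.

\begin{lemma}\label{lem.w2}
A non-abelian cyclic pair of weight $w\geq2$ is isomorphic to $(\sltwo,\ad e)$, and $w=2$.
\end{lemma}
\begin{proof}
The centre is $\p$-invariant, so $\ad b_0\neq0$. Include $\p$ in an $\sltwo$-triple of linear operators on $\g$ whose semisimple element acts on $b_i$ by $2i-n$. In the $\sltwo$-module $\operatorname{End}\g$, the operator $\ad b_0$ has weight $-2(w-1)$. Hence it is not annihilated by $w-1$ successive commutators with $\p$. The result of these commutators is $\ad h$, where $h=\p^{w-1}b_0$. Since $h$ has degree zero, $\ad h$ is diagonal and non-zero, so it is not nilpotent.

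If $\g$ were solvable, $h$ would lie in the derived algebra of the solvable algebra $\C\p\ltimes\g$, and $\ad h$ would be nilpotent. Therefore the radical $\fr$ is not the whole of $\g$. On the semisimple algebra $\g/\fr$, the derivation $\p$ is inner and has a one-dimensional kernel. The dimension of a centralizer is at least the rank, so $\g/\fr\cong\sltwo$. The grading is also an inner derivation of $\g/\fr$, so its trace $6-3w$ is zero. Thus $w=2$, and $\fr$ is spanned by the $b_i$ with $i\geq3$, whose degrees are at least $2$.

The elements $b_0,b_1,b_2$ have degrees $-1,0,1$ and span a subalgebra $\mathfrak{k}\cong\sltwo$ complementary to $\fr$. The $\fr$-component of $\p|_{\mathfrak{k}}$ is a $1$-cocycle of degree $1$. By Whitehead's lemma, it is the coboundary of an element of $\fr$ of degree $1$, and hence is zero. But it sends $b_2$ to $\p b_2$. So $\p b_2=0$ and $\fr=0$.
\end{proof}

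It remains to consider $w=1$. Here $[b_0,b_i]=\la_ib_i$ for some numbers $\la_i$, with $\la_0=0$. Take $B_1=b_0$ and $\eta=\sum\eta_ib_i$ with $\eta_n=a$. Condition~\eqref{eq.param} reads $\eta_{i-1}=(D+\la_iu)\eta_i$ for $1\leq i\leq n$, and $La=D\eta_0$. Hence
\begin{equation}\label{eq.product}
 L(\g,\p)=D(D+\la_1u)(D+\la_2u)\cdots(D+\la_nu)\,.
\end{equation}
To find the possible $\la_i$, we need the following algebras from~\cite{ve}.

\begin{example}\label{ex.filiform}
Let $\fl_n$ have the basis $X,Y_1,\ldots,Y_n$ and the non-zero brackets
\[
 [X,Y_i]=Y_{i+1}\qquad(1\leq i<n)\,.
\]
For odd $n\geq3$, let $\hat\fl_n$ be its extension by a central element $Z$, with the additional brackets
\[
 [Y_i,Y_{n-i}]=(-1)^iZ\qquad(1\leq i<n)\,.
\]
These are skew-symmetric because $n$ is odd. The Jacobi identity reduces to $[Y_{i+1},Y_j]+[Y_i,Y_{j+1}]=0$ for $i+j=n-1$, which holds. Put $\fq_n=\hat\fl_n/\C Y_n$.

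All three algebras are generated by $X$ and $Y=Y_1$, and are bigraded by the degrees in $X$ and in $Y$. The element $Y_i$ has bidegree $(i-1,1)$, and $Z$ has bidegree $(n-2,2)$.
\end{example}

\begin{lemma}\label{lem.w1}
In a non-abelian cyclic pair of weight $1$ we have $\la_1\neq0$. If $b_0$ is normalized by $\la_1=1$, then $(\la_1,\ldots,\la_n)$ is one of the sequences
\[
 (1,\ldots,1)\,,\qquad(1,1,2,\ldots,n-1)\,,
\]
or, for odd $n\geq5$,
\[
 (1,\ldots,1,2)\,,\qquad(1,1,2,\ldots,n-2,n-2)\,.
\]
All these sequences occur.
\end{lemma}
\begin{proof}
Write $[b_i,b_j]=c_{ij}b_{i+j}$ for $i+j\leq n$. Applying $\p$, we obtain $c_{i+1,j}=c_{ij}-c_{i,j+1}$ for $i+j<n$. Therefore
\[
 c_{ij}=(-1)^i\Delta^i\la_j\,,\qquad\text{where }\ \Delta\la_j=\la_{j+1}-\la_j\,.
\]
Put $\delta_j=\Delta\la_j=-c_{1j}$ for $0\leq j<n$. Applying $\ad b_0$ to $[b_1,b_j]$ gives $\delta_j(\delta_j-\la_1)=0$. If $\la_1=0$, all $\la_j$ vanish and the algebra is abelian. So we may assume $\la_1=1$, and then every $\delta_j$ is $0$ or $1$.

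The identities $c_{ii}=0$ give $\Delta^{i-1}\delta_i=0$ for $2\leq 2i\leq n$. In particular, $\delta_1=0$ if $n\geq2$. This settles the case $n\leq2$. For $n\geq3$, put $t_j=\delta_j-\delta_2$, so that $|t_j|\leq1$. For $4\leq2i\leq n$ we have
\begin{equation}\label{eq.rec}
 t_{2i-1}-(i-1)\,t_{2i-2}+\ldots+(-1)^{i-1}t_i=0\,.
\end{equation}
If $t_2=\ldots=t_{n-1}=0$, we get the first two sequences. Otherwise, let $k\geq3$ be the least index with $t_k\neq0$. It cannot be odd, by~\eqref{eq.rec} with $2i=k+1$. So $k$ is even and $k\geq4$. If $k\leq n-2$, then \eqref{eq.rec} with $2i=k+2$ gives $|t_{k+1}|=k/2\geq2$, which is impossible. Hence $k=n-1$, and we get the last two sequences.

For existence, let $\fm$ be $\fl_n$ or $\fq_n$, graded by the total degree. Let $(P,Q)$ be $(X,Y)$ or $(Y,X)$, and let $B$ be the derivation of $\fm$ that counts the degree in $P$. In $\C B\ltimes\fm$ take the ideal
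\[
 \g=\C B\oplus\C P\oplus[\fm,\fm]\,,\qquad \p=\ad(Q-P)\,.
\]
Then $\p B=P$ and $\p P=[Q,P]$. On each $Y_i$ with $2\leq i<n$, exactly one of $\ad X$ and $\ad Y$ is non-zero. So the pair is cyclic with $b_0=B$, and $\la_i$ is the degree of $b_i$ in $P$. The four choices give the four sequences.
\end{proof}

We can now complete the classification.

\begin{theorem}\label{thm.scalar}
Let $L$ be a monic scalar operator of order $N\geq1$ with polynomial coefficients, homogeneous for a weight $w>0$ of $u$. Then $L$ is pre-Hamiltonian if and only if, after rescaling $u$, one of the following holds:
\begin{itemize}
 \item $L=D^N$;
 \item $w=2$ and $L=D^3+2uD+u_x$;
 \item $w=1$ and $L$ is one of the operators \eqref{eq.a}--\eqref{eq.d}.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm.main}, these operators are, up to rescaling, the operators $L(\g,\p)$ of cyclic pairs. An abelian pair gives $D^N$. For the others, use Lemma~\ref{lem.w2} with Example~\ref{ex.ds}, and Lemma~\ref{lem.w1} with~\eqref{eq.product}.
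\end{proof}

\begin{remark}
The proof accounts for the integers in the factorizations noted in~\cite{sw}. They count the occurrences of one generator in the successive commutators of a two-generated nilpotent Lie algebra.
\end{remark}

\section{Examples and lower-order terms}

\begin{example}
For $w=1$, the number of operators other than $D^N$, up to rescaling, is one for $N=2,3$, two for $N=4$ and for odd $N\geq5$, and four for even $N\geq6$. In order six they are
\begin{gather*}
 D(D+u)^5\,,\qquad D(D+u)^2(D+2u)(D+3u)(D+4u)\,,\\
 D(D+u)^4(D+2u)\,,\qquad D(D+u)^2(D+2u)(D+3u)^2\,.
\end{gather*}
\end{example}

\begin{example}
Any finite-dimensional Lie algebra, placed in degree zero and taken with $\p=0$, is an admissible pair. Its operator is $D+\ad u$. So the classification for an arbitrary number of fields contains that of all finite-dimensional Lie algebras, and one cannot expect to replace Theorem~\ref{thm.main} by a list.
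\end{example}

We now turn to scalar operators that need not be homogeneous. Lemma~\ref{lem.gauge} provides a supply of them.

\begin{example}\label{ex.chain}
Let $\fn=\fn^1\oplus\ldots\oplus\fn^k$ be a graded Lie algebra with $\dim\fn^j=m_j\geq1$. Let $Q$ be a derivation preserving the degrees, and let $P\in\fn^1$. Assume the following \emph{chain condition}: each $\fn^j$ has a basis
\[
 y_j,\ Qy_j,\ \ldots,\ Q^{m_j-1}y_j\,,\qquad y_1=P\,,
\]
and $\ad P$ sends the last of these vectors to $-y_{j+1}$ (where $y_{k+1}=0$) and the others to zero. Let $\chi_j$ be the characteristic polynomial of $Q$ on $\fn^j$.

Put $\g=\C B\ltimes\fn$, where $\ad B$ is the grading. Set $QB=0$, $\p=Q-\ad P$ and $\fs=\C B$. Write $\eta=a_0B+\sum\eta^j$, and let $a_j$ be the last coordinate of $\eta^j\in\fn^j\otimes\cB$. The condition $\nabla\eta\in\cB B$ becomes
\[
 (T_j-Q)\eta^j=a_{j-1}y_j\,,\qquad T_j=D+ju\qquad(1\leq j\leq k)\,.
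\]
Identify $\fn^j$ with $\C[z]/(\chi_j)$ so that $y_j=1$ and $Q=z$. The $j$th equation says that $(T_j-z)\eta^j=a_{j-1}-\chi_j(z)a_j$ as polynomials in $z$. Equivalently,
\[
 \eta^j=\frac{\chi_j(T_j)-\chi_j(z)}{T_j-z}\,a_j\,,\qquad a_{j-1}=\chi_j(T_j)\,a_j\,.
\]
Thus \eqref{eq.param} holds with $a=a_k$, and we obtain the pre-Hamiltonian operator
\begin{equation}\label{eq.chain}
 L=D\,\chi_1(D+u)\,\chi_2(D+2u)\cdots\chi_k(D+ku)\,.
\end{equation}
\end{example}

\begin{example}\label{ex.heis}
Let $\chi$ be a monic polynomial of degree $m\geq1$. The abelian algebra $\fn=\fn^1=\C[z]/(\chi)$, with $Q=z$ and $P=1$, gives the operator $D\,\chi(D+u)$.

Suppose $\chi$ is even. Let $\langle f,g\rangle$ be the coefficient of $z^{m-1}$ in the remainder of $f(-z)g(z)$ modulo $\chi$. This form is skew-symmetric, and $Q$ is skew with respect to it. It defines a central extension of $\fn^1$ by a line $\fn^2$, on which we put $Q=0$. The chain condition holds, and we get $D\,\chi(D+u)(D+2u)$.
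\end{example}

\begin{example}\label{ex.eps}
For a constant $\e$, put
\[
 R_k=D(D+u)(D+u+\e)(D+2u+\e)\cdots(D+ku+\e)\,.
\]
Let $\fn$ be one of the algebras $\fl_k$, $\fq_k$, $\hat\fl_k$ of Example~\ref{ex.filiform}, graded by the total degree. Take $P=X+Y$, and let $Q$ be $-\e$ times the degree in $Y$. For $\e\neq0$ the chain condition holds, and \eqref{eq.chain} gives, respectively,
\[
 R_k\,,\qquad R_{k-1}\,(D+ku+2\e)\,,\qquad R_k\,(D+ku+2\e)\,.
\]
In the last two cases $k\geq3$ is odd. For $\e=0$ these operators are pre-Hamiltonian by Theorem~\ref{thm.scalar}.
\end{example}

Say that a monic scalar operator of order $N$ with polynomial coefficients has a \emph{constant principal part} if each of its terms $u_{j_1}\cdots u_{j_d}D^i$ with $d\geq1$ satisfies
\[
 j_1+\ldots+j_d+i<N\,.
\]
These are the operators obtained from monic homogeneous ones by adding terms of lower weight. The above examples, together with Example~\ref{ex.first}, exhaust the pre-Hamiltonian operators of this kind.

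\begin{theorem}\label{thm.lower}
A scalar operator with a constant principal part is pre-Hamiltonian if and only if it has constant coefficients or, after an invertible affine change of $u$, is one of the following:
\begin{itemize}
 \item $D^3+2uD+u_x$;
 \item $D\,\chi(D+u)$, where $\chi$ is monic of positive degree;
 \item $D\,\chi(D+u)(D+2u)$, where $\chi$ is monic and even, of positive degree;
 \item $R_k$, where $k\geq2$;
 \item $R_{k-1}\,(D+ku+2\e)$ or $R_k\,(D+ku+2\e)$, where $k\geq3$ is odd.
\end{itemize}
\end{theorem}
\begin{proof}
We have already seen that these operators are pre-Hamiltonian. Let $L$ be a pre-Hamiltonian operator of order $N=n+1$ that has a constant principal part and depends on $u$.

\emph{The leading part.} Let $w>0$ be the largest weight of $u$ for which all terms of $L$ have weight at most $N$. The terms of weight $N$ form a homogeneous operator $L^{\mathrm{top}}\neq D^N$. By~\eqref{eq.pre} and Lemma~\ref{lem.cancel} for $L^{\mathrm{top}}$, the bidifferential operator $\omega$ has weight at most $N-w$. The component of~\eqref{eq.pre} of the highest possible weight then shows that $L^{\mathrm{top}}$ is pre-Hamiltonian. After rescaling $u$, it is one of the operators of Theorem~\ref{thm.scalar}.

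Let $\g=\g(L)$. Let $B\in\g$ be the solution of the form $x^n/n!+O(x^{n+1})$, and let $F_i$ be the span of $B,\p B,\ldots,\p^iB$. Thus $F_i$ consists of the solutions vanishing at $x=0$ to order at least $n-i$. Since $\omega_0$ has total order at most $N-w$, we have
\[
 [F_i,F_j]\subset F_{i+j+1-w}\,.
\]
Taking the lowest terms in $x$ identifies the associated graded algebra with $\g(L^{\mathrm{top}})$. In particular, $\ad B$ preserves the flag $(F_i)$.

\emph{Reconstruction.} Take $\fs=\C B$ and $\eta=\sum\eta_i\,\p^iB$, with $\rho(\eta)=\eta_n$. Write $\p^{n+1}B=\sum\gamma_i\,\p^iB$. The condition $\nabla\eta\in\cB B$ reads
\[
 \eta_{i-1}=D\eta_i-\gamma_i\eta_n+u\,[B,\eta]_i\qquad(1\leq i\leq n)\,,
\]
where $[B,\eta]_i$ involves only $\eta_i,\ldots,\eta_n$. So \eqref{eq.param} holds, and \eqref{eq.model} defines an operator $\tilde L$ of order $N$ with a constant principal part. Both $L_0$ and $\tilde L_0$ equal $\chi(D)$, where $\chi$ is the characteristic polynomial of $\p$. The isomorphism of Lemma~\ref{lem.gauge} fixes $B$ and commutes with $\p$, so it is the identity. Hence $L$ and $\tilde L$ have the same bracket on the kernel.

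Suppose $\tilde L\neq L$, and let $K$ be the part of $\tilde L-L$ of lowest degree in $u$. By Lemma~\ref{lem.step}, its symbol lies in the ideal $(\chi(\xi_0),\chi(\sigma))$. Since $\xi_0$ and $\sigma$ are independent, this ideal contains no non-zero polynomials of degree less than $N$. But the symbol of $K$ has degree less than $N$, a contradiction. Therefore $L=\tilde L$. It remains to describe the triples $(\g,\p,B)$.

\emph{The case $w=2$.} The algebra $\g$ is three-dimensional and perfect, as is its associated graded algebra, so $\g\cong\sltwo$. The operator $\ad B$ is nilpotent, and we may take $B=f$. We have $\p=\ad(\alpha e+\beta h+\gamma f)$, where $\alpha\neq0$ because $B$ is a cyclic vector. An automorphism $\exp(t\ad f)$ removes $\beta$, and a shift of $u$ removes $\gamma$. By Example~\ref{ex.ds}, after rescaling $u$ we obtain $D^3+2uD+u_x$.

\emph{The case $w=1$: the chain condition.} The operator $\ad B$ is triangular with respect to the flag. Its diagonal entries $0,\la_1,\ldots,\la_n$ are those of Lemma~\ref{lem.w1}. Let $\fn^j$, $j\geq1$, be its generalized eigenspaces, so that $\g=\C B\ltimes\fn$. The operator $\ad\p B=[\p,\ad B]$ has trace zero, while $\ad B$ does not. Hence $P:=\p B$ lies in $\fn$. It spans the line $F_1\cap\fn$, so $[B,P]=P$.

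The derivation $Q=\p+\ad P$ annihilates $B$ and thus commutes with $\ad B$. The span of the eigenvectors of $\ad B$ contains $B$ and is invariant under $Q$ and $\ad P$, hence under $\p$. So $\ad B$ is diagonalizable.

The $\la_i$ are non-decreasing. Therefore the members of the flag have the form
\[
 \C B\oplus\fn^1\oplus\ldots\oplus\fn^{j-1}\oplus V^j_s\,,\qquad V^j_s\subset\fn^j\,,\quad\dim V^j_s=s\,.
\]
Compare the components in $F_{i+1}=F_i+\p F_i$, using $\p=Q-\ad P$. For $1\leq s<\dim\fn^j$ we obtain $[P,V^j_s]=0$ and $V^j_{s+1}=V^j_s+QV^j_s$. For $s=\dim\fn^j$ we obtain $[P,\fn^j]=V^{j+1}_1$. This is the chain condition. The coordinate $a_k$ of Example~\ref{ex.chain} is proportional to $\eta_n$, since both vanish on $F_{n-1}$. As $L$ is monic, it is given by~\eqref{eq.chain}.

\emph{The case $w=1$: the polynomials $\chi_j$.} If $L^{\mathrm{top}}$ is~\eqref{eq.a}, then $\fn=\fn^1$ and $L=D\,\chi_1(D+u)$.

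If $L^{\mathrm{top}}$ is~\eqref{eq.c}, then $\fn=\fn^1\oplus\fn^2$, where $\fn^2$ is a line. Let $2\alpha$ be the eigenvalue of $Q$ on it. The bracket is a skew form on $\fn^1$, with respect to which $Q-\alpha$ is skew. The kernel of this form is $Q$-invariant and lies in the span of $P,QP,\ldots,Q^{m_1-2}P$. That span contains no non-zero $Q$-invariant subspace. So the form is non-degenerate, and the characteristic polynomial of $Q-\alpha$ on $\fn^1$ is even. Taking $u-\alpha$ as the new variable, we obtain the third item of the list.

Finally, let $L^{\mathrm{top}}$ be \eqref{eq.b} or~\eqref{eq.d}. The dimensions of $\fn^1,\ldots,\fn^k$ are $(2,1,\ldots,1)$ in the first case. In the second they are $(2,1,\ldots,1,2)$, and $k=N-3$ is odd. The subalgebra generated by $\fn^1$ is $Q$-invariant, so by the chain condition it is $\fn$. Let $\alpha,\beta$ be the eigenvalues of $Q$ on $\fn^1$. If $\alpha=\beta$, the only eigenvalue of $Q$ on $\fn^j$ is $j\alpha$, and a shift of $u$ turns $L$ into $L^{\mathrm{top}}$.

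Let $\alpha\neq\beta$, and let $X,Y\in\fn^1$ be the corresponding eigenvectors. The derivation
\[
 C=\frac{Q-\alpha\ad B}{\beta-\alpha}
\]
of $\fn$ counts the degree in $Y$. Put $\e=\alpha-\beta$. An eigenvalue $\mu$ of $C$ on $\fn^j$ contributes to~\eqref{eq.chain} the factor
\[
 D+j(u-\alpha)+\mu\e\,.
\]
Let $\fm=\fn$ in the first case and $\fm=\fn/\fn^k$ in the second, and let $l$ be the top degree of $\fm$. For $2\leq j<l$, exactly one of $\ad X$, $\ad Y$ is non-zero on $\fm^j$, since their images span the line $\fm^{j+1}$ and lie in different eigenspaces of $C$. Hence $\C C\oplus\C Y\oplus[\fm,\fm]$, with the derivation $\ad(X-Y)$, is a cyclic pair of weight $1$.

Apply Lemma~\ref{lem.w1} to this pair. After interchanging $X$ and $Y$ if necessary, we get $\mu=1$ on $\fm^2,\ldots,\fm^l$, except that $\mu=2$ is possible on $\fm^l$ for odd $l$. Take $u-\alpha$ as the new variable. In the first case we obtain $R_k$ or, for odd $k$, the operator $R_{k-1}(D+ku+2\e)$. In the second case $l=k-1$ is even, so there is no exception. The plane $\fn^k$ is spanned by $[X,\fn^{k-1}]$ and $[Y,\fn^{k-1}]$, on which $\mu=1$ and $\mu=2$. This gives $R_k(D+ku+2\e)$.
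\end{proof}

\end{document}
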